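\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Ramsey theorem for constrained drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that among any $b+1$ vertices of a graph, some two form an edge labeled by the other $b-1$. Paták proved that $O(b^{2n-3})$ vertices then force a constrained $K_n$, that is, a copy whose labels avoid its vertices and whose disjoint edges have disjoint labels. His theorem also gives explicit bounds for complete bipartite graphs and for disjoint unions. We obtain all of these bounds, with the same constants, from one random sieve. The proof takes half a page and uses only linearity of expectation.

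Changing one parameter of the sieve lowers the bound to $O(b^{n-1})$, and this exponent is optimal. As a consequence, Paták's bound $O(b^{2d+3})$ on Radon and Helly numbers in $\mathbb{R}^d$ drops to $O(b^{d+2})$.
\end{abstract}

\section{Introduction}

Several topological Helly type theorems rest on a Ramsey theorem for labeled graphs or complexes~\cite{Mat97,GPPTW,Pka}. The first bounds obtained in this way were of tower type. Paták~\cite{Pat} found polynomial bounds in the case of graphs. The purpose of this paper is to give a shorter proof of his theorem.

We begin with the geometric source of the problem. A \emph{closure operator} on a set $X$ is a monotone idempotent map $\cl\colon 2^X\to 2^X$ with $A\subseteq\cl A$ for all $A$. Its \emph{Radon number} $r(\cl)$ is the least $r$ such that among any $r$ points there are two disjoint subsets whose closures meet.

Let $X=\mathbb{R}^2$, and assume that no closure has more than $b$ path components. In every set $T$ of $b+1$ points, two points are joined by a path inside $\cl T$. Regard this path as an edge, labeled by the rest of $T$. Suppose that among any $N$ points we can find a $K_{3,3}$ whose labels avoid its vertices and whose disjoint edges have disjoint labels. Two disjoint edges of this drawing must meet~\cite{Cho,Tut}. The two corresponding sets $T$ are disjoint and their closures meet, so $r(\cl)\leq N$. The combinatorial task is to find a small $N$.

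Paták's solution introduces auxiliary Ramsey functions that record the number of distinct labels. A nine-part proposition bounds them for stars, by double counting, and describes their behavior under cones, subgraphs and disjoint unions. Four inductions then yield the four bounds of the theorem. We know of no other proof, and the recent survey~\cite{PP} quotes the resulting Helly bound unchanged.

We dispense with these functions and construct the copy directly: shuffle the vertices, set aside the first $b$ as a block, discard every vertex that is not joined to the first one by an edge labeled inside the block, and repeat. By symmetry, each vertex behind the block survives a round with probability at least $1/\binom{b+1}{2}$. This one estimate gives all four bounds.

The plan of passing to nested neighborhoods is Paták's, and it goes back to Ramsey~\cite{Ram} and to Erdős and Szekeres~\cite{ES}. Deleting the used vertices to obtain further copies is also his idea. Our estimate for one round is a probabilistic counterpart of his double count, in the spirit of Lubell's permutation argument~\cite{Lub}. In this form the estimate applies to blocks of any length, and a longer block gives the optimal exponent.

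\paragraph*{Notation}
Throughout, $b$ is a positive integer,
\[
x:=\binom{b+1}{2},\qquad S_l:=1+x+\dots+x^l .
\]
We write $k\cdot G$ for the union of $k$ vertex-disjoint copies of a graph $G$. A set of vertices is \emph{independent} if it spans no edge.

Section~\ref{sec:main} contains the definitions and statements. The short proof opens Section~\ref{sec:comb}, and it depends on no other result. The rest of that section treats the improved bound and its optimality. Section~\ref{sec:radon} returns to Radon numbers, and Section~\ref{sec:open} lists what remains open.

\section{Main results}\label{sec:main}

The following notions come from~\cite{Pat}. In a \emph{labeled graph} $H$, each edge $e$ carries a family $L_e$ of subsets of $V(H)\setminus e$, called its \emph{labels}.

\begin{definition}
A \emph{constrained copy} of $G$ in $H$ is a subgraph isomorphic to $G$, together with a choice of one label for each of its edges, such that the chosen labels contain no vertex of the subgraph and disjoint edges receive disjoint labels.
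\end{definition}

\begin{definition}
A labeled graph is \emph{$b$-iatlon} if every set $T$ of $b+1$ vertices contains an edge $e$ with $T\setminus e\in L_e$.
\end{definition}

\begin{theorem}[{Paták~\cite[Theorem~1]{Pat}}]\label{thm:patak}
Let $k\geq1$, $n\geq 2$ and $1\leq m\leq n$. A $b$-iatlon graph on $N$ vertices contains a constrained copy of
\begin{enumerate}
\item $K_n$, if $N\geq bS_{n-2}+1$;
\item $k\cdot K_n$, if $N\geq bS_{n-2}+1+(k-1)(bn-b+1)$;
\item $K_{m,n}$, if $N\geq x^m(n-1)+bS_{m-1}+1$;
\item $k\cdot K_{m,n}$, if $N\geq x^m(n-1)+bS_{m-1}+1+(k-1)(bm+n)$.
\end{enumerate}
\end{theorem}

We prove the four parts as a single statement.

\begin{theorem}\label{thm:main}
Let $k,m,n\geq1$, and let $G$ be a graph on $m+n$ vertices with an independent set of size $n$. Every $b$-iatlon graph with more than
\[
x^m(n-1)+bS_{m-1}+(k-1)(bm+n)
\]
vertices contains a constrained copy of $k\cdot G$.
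\end{theorem}

Parts 3 and 4 of Theorem~\ref{thm:patak} are the case $G=K_{m,n}$. Parts 1 and 2 are the case $G=K_n$, with $(n-1,1)$ in place of $(m,n)$.

The same proof, with blocks of $2b-1$ vertices instead of $b$, gives a new bound.

\begin{theorem}\label{thm:sharp}
Let $k,m,n$ and $G$ be as in Theorem~\ref{thm:main}, and put $q:=2b-1$. Every $b$-iatlon graph with at least
\[
q^mn+\sum_{j=0}^{m-1}q^j+(k-1)(qm+n)
\]
vertices contains a constrained copy of $k\cdot G$. In particular, for $n\geq2$, a constrained $K_n$ is forced by $1+q+\dots+q^{n-1}=O(b^{n-1})$ vertices.
\end{theorem}

In~\cite[Section~5]{Pat}, this order of magnitude is derived conditionally on a conjecture about stars. The same holds for the order of magnitude in the next statement, where the unconditional bound was $O(b^{2d+3})$.

\begin{corollary}\label{cor:radon}
Let $\cl$ be a closure operator on $\mathbb{R}^d$. Suppose that for every finite $Y\subseteq\mathbb{R}^d$, the set $\cl Y$ has at most $b$ path components and $\widetilde H_i(\cl Y;\mathbb{Z}_2)=0$ for $1\leq i\leq\lceil d/2\rceil-1$. Then
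\[
r(\cl)\leq\sum_{j=0}^{d+2}(2b-1)^j=O(b^{d+2}).
\]
\end{corollary}

\section{Combinatorial part}\label{sec:comb}

A \emph{block} is a sequence of distinct vertices, and its first vertex is its \emph{head}. A block $B$ with head $v$ \emph{keeps} a vertex $y\notin B$ if $\{v,y\}$ is an edge with a label contained in $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_0$ be any set of more than $x^m(n-1)+bS_{m-1}$ vertices. For $i=1,\dots,m$, list $W_{i-1}$ in uniformly random order. Let $B_i$ be the block formed by the first $b$ vertices, and let $W_i$ consist of the later vertices that $B_i$ keeps. If $|W_{i-1}|\leq b$, simply put $W_i=\emptyset$.

Fix $W_{i-1}$ and a position $j>b$ in its list. The vertices in positions $1,\dots,b,j$ form a set $T$, and one of the $x$ pairs in $T$ is an edge labeled by the rest of $T$. Given $T$, all orders of its vertices are equally likely. So with probability $1/x$ this pair occupies positions $1$ and $j$, and then the vertex in position $j$ is kept. Summing over $j$ gives $\E|W_i|\geq(\E|W_{i-1}|-b)/x$, and hence
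\begin{equation}\label{eq:sieve}
\E|W_m|\geq\frac{|W_0|-b(1+x+\dots+x^{m-1})}{x^m}>n-1 .
\end{equation}

Take an outcome with $|W_m|\geq n$. All $m$ blocks are then defined. The sets $B_1,\dots,B_m,W_m$ are pairwise disjoint, because those after $B_i$ lie in $W_i$. Place the $n$ independent vertices of $G$ in $W_m$, and the other $m$ vertices at the heads $v_1,\dots,v_m$. Each edge of $G$ becomes a pair $\{v_i,y\}$ with $y\in W_i$, so it is an edge with a label inside $B_i\setminus\{v_i\}$. These labels avoid the vertices of the copy. If two of them meet, they lie in the same block, and both edges contain its head. Thus the copy is constrained.

The copy and its labels occupy at most $bm+n$ vertices of $W_0$. We can delete that many vertices $k-1$ times and still have enough left for a new $W_0$. This gives $k$ constrained copies of $G$ which, together with their labels, occupy disjoint sets. Their union is a constrained copy of $k\cdot G$.
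\end{proof}

This completes the proof of Theorem~\ref{thm:patak}. If we first discard all labels of size other than $b-1$, every chosen label equals some $B_i\setminus\{v_i\}$. So at most $km$ distinct labels are used, which is the refinement in~\cite[Theorem~6]{Pat}.

\subsection{Longer blocks}

Call a pair in a vertex set $T$ \emph{good} if it is an edge with a label contained in $T$. Run the sieve with blocks of length $\ell$, and let $T$ consist of the vertices in positions $1,\dots,\ell,j$. The vertex in position $j$ is kept exactly when positions $1$ and $j$ hold a good pair. Given $T$, the probability of this is the proportion of good pairs in $T$. The standard deletion argument (see~\cite[Chapter~3]{AS}) shows that this proportion is much larger than $1/x$ when $|T|=2b$ and $b$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Any set $T$ of $2b$ vertices has at least $b$ good pairs. Otherwise, deleting one vertex from each good pair would leave at least $b+1$ vertices with no good pair among them, which is impossible in a $b$-iatlon graph. So the proportion of good pairs is at least $b/\binom{2b}{2}=1/q$.

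Now repeat the proof of Theorem~\ref{thm:main} with blocks of length $q$. Both $b$ and $x$ are replaced by $q$ in~\eqref{eq:sieve}. It therefore suffices that $|W_0|>q^m(n-1)+q+\dots+q^m$, that is, $|W_0|\geq q^mn+\sum_{j=0}^{m-1}q^j$. Each copy occupies at most $qm+n$ vertices, and the rest of the proof is unchanged.
\end{proof}

\subsection{Optimality}

Let $p(G,b)$ be the least $N$ such that every $b$-iatlon graph on $N$ vertices contains a constrained copy of $G$.

\begin{proposition}\label{prop:clique}
For fixed $n\geq3$ and $b\to\infty$, we have $p(K_n,b)=b^{n-1+o(1)}$.
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:sharp}. Bradač~\cite{Bra} proved that for fixed $n\geq 3$ there are $K_n$-free graphs on $b^{n-1-o(1)}$ vertices with no independent set of size $b+1$. As in~\cite[Lemma~1]{Pat}, give each edge $e$ of such a graph all subsets of the vertices outside $e$ as labels. The result is $b$-iatlon and contains no $K_n$.
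\end{proof}

For stars, $b$ disjoint copies of $K_n$ labeled in this way show that $p(K_{1,n},b)\geq bn+1$. Paták conjectured equality and proved it for $b\leq2$ \cite[Conjecture~1 and Lemma~2]{Pat}. One round of the sieve confirms the conjecture asymptotically in $n$, uniformly in $b$.

\begin{proposition}\label{prop:star}
Let $n\geq1$. Every $b$-iatlon graph on $N\geq b(\sqrt n+1)^2$ vertices contains a constrained copy of $K_{1,n}$.
\end{proposition}

\begin{proof}
Put $s:=\lceil\sqrt n\rceil+1$ and use a block of length $bs-1$. By Turán's theorem~\cite{Tur}, a graph on $bs$ vertices with no independent set of size $b+1$ has at least $b\binom s2$ edges. Hence in any set of $bs$ vertices the proportion of good pairs is at least $b\binom s2/\binom{bs}{2}>(s-1)/(bs)$. Since $\sqrt n\leq s-1<\sqrt n+1$,
\[
\frac Nb\geq(n-1)+\sqrt n+(\sqrt n+2)>(n-1)+\frac{n-1}{s-1}+s=s+\frac{s(n-1)}{s-1}.
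\]
So the expected number of kept vertices is at least $(N-bs)(s-1)/(bs)>n-1$. Some block keeps $n$ vertices, and they form a constrained star with its head.
\end{proof}

\section{Radon and Helly numbers}\label{sec:radon}

This is the only section that relies on an argument from~\cite{Pat}. Nothing in Section~\ref{sec:comb} depends on it.

\begin{proof}[Proof of Corollary~\ref{cor:radon}]
The topological part of Paták's paper \cite[Section~4]{Pat} establishes the following implication. If $\cl$ satisfies our hypotheses, and every $b$-iatlon graph on $N$ vertices contains a constrained $K_{d+3}$, then $r(\cl)\leq N$. (His argument uses the value of $N$ only to find this copy, which it then extends to a chain map on the $\lceil d/2\rceil$-skeleton of the $(d+2)$-simplex.) By Theorem~\ref{thm:sharp}, we may take $N=\sum_{j=0}^{d+2}(2b-1)^j$.
\end{proof}

By Levi's inequality~\cite{Lev}, the family of closed sets of $\cl$ has Helly number at most $r(\cl)-1$, so this number is also $O(b^{d+2})$. In the planar example from the introduction, Theorem~\ref{thm:sharp} with $G=K_{3,3}$ gives $r(\cl)\leq 3q^3+q^2+q+1=O(b^3)$, in place of $O(b^6)$.

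\section{Open problems}\label{sec:open}

We have not proved Paták's conjecture that $p(K_{1,n},b)=bn+1$. Theorem~\ref{thm:sharp} and Proposition~\ref{prop:star} give the upper bounds $(2b-1)n+1$ and $\lceil b(\sqrt n+1)^2\rceil$. The sieve never uses vertices of the block as leaves, and this loss would have to be avoided to reach the exact value.

The examples in Proposition~\ref{prop:clique} are purely combinatorial, so they give no lower bound on Radon numbers. We do not know the best exponent in Corollary~\ref{cor:radon}.

\begin{thebibliography}{GPP+17}

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem[Bra26]{Bra}
D.~Bradač.
Off-diagonal Ramsey numbers. arXiv:2605.28793, 2026.

\bibitem[Cho34]{Cho}
Ch.~Chojnacki (H.~Hanani).
Über wesentlich unplättbare Kurven im dreidimensionalen Raume.
\emph{Fund. Math.}, 23:135--142, 1934.

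\bibitem[ES35]{ES}
P.~Erdős and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem[GPP+17]{GPPTW}
X.~Goaoc, P.~Paták, Z.~Patáková, M.~Tancer and U.~Wagner.
Bounding Helly numbers via Betti numbers.
In \emph{A Journey Through Discrete Mathematics}, pages 407--447. Springer, 2017.

\bibitem[Lev51]{Lev}
F.~W. Levi.
On Helly's theorem and the axioms of convexity.
\emph{J. Indian Math. Soc.}, 15:65--76, 1951.

\bibitem[Lub66]{Lub}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{J. Combin. Theory}, 1:299, 1966.

\bibitem[Mat97]{Mat97}
J.~Matoušek.
A Helly-type theorem for unions of convex sets.
\emph{Discrete Comput. Geom.}, 18:1--12, 1997.

\bibitem[Pat19a]{Pat}
P.~Paták.
A sharper Ramsey theorem for constrained drawings. arXiv:1909.08489.

\bibitem[Pat19b]{Pka}
Z.~Patáková.
Bounding Radon numbers via Betti numbers. arXiv:1908.01677.

\bibitem[PP26]{PP}
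P.~Paták and Z.~Patáková.
Helly-type problems from a topological perspective. arXiv:2602.07552, 2026.

\bibitem[Ram30]{Ram}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem[Tur41]{Tur}
P.~Turán.
On an extremal problem in graph theory (in Hungarian).
\emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem[Tut70]{Tut}
W.~T. Tutte.
Toward a theory of crossing numbers.
\emph{J. Combin. Theory}, 8:45--53, 1970.

\end{thebibliography}

\end{document}
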